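\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Ferromagnetic order for the $\pm J$ spin glass in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the ferromagnetic region of the nearest-neighbor $\pm J$ Edwards--Anderson model on $\Z^d$ for large $d$. If the couplings have mean $b$, the model is ferromagnetic when $b\geq C\max\{d^{-1/2},T/d\}$ and is not when $b\leq c\max\{d^{-1/2},T/d\}$. In particular, at zero temperature the critical concentration of antiferromagnetic bonds is $\frac12-\Theta(d^{-1/2})$. This is the order predicted by the Sherrington--Kirkpatrick model, and the classical contour bound misses it by a factor $\sqrt{\log d}$. We also show that the magnetization converges to the Curie--Weiss curve, uniformly in the temperature, if and only if $b\sqrt d\to\infty$. The proofs combine a partial gauge transformation of the couplings with an encoding of contours by sampled dipoles. They use neither correlation inequalities nor reflection positivity.
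\end{abstract}

\section{Introduction}

Let $d\geq2$, let $o$ be the origin of $\Z^d$, and write $x\sim y$ if $x$ and $y$ are nearest neighbors. To each edge $e$ we attach an independent coupling $J_e\in\{-1,1\}$ with mean $b\in(0,1]$, so that a fraction $p=(1-b)/2$ of the bonds is antiferromagnetic. We use $\P$ and $\E$ for the law of the couplings and its expectation. For $N\geq1$ let $\Lambda_N=[-N,N]^d\cap\Z^d$, and let $\Omega_N$ be the set of $\sigma\in\{-1,1\}^{\Z^d}$ that equal $1$ outside $\Lambda_N$. Writing $\sigma_e=\sigma_x\sigma_y$ for $e=xy$, the $\pm J$ Edwards--Anderson model \cite{EA75} with plus boundary condition at temperature $T>0$ is the measure on $\Omega_N$ given by
\begin{equation}\label{eq-model}
\mu_J(\sigma)=\frac1{\mathcal Z(J)}\exp\Big(\frac1T\sum_{e\cap\Lambda_N\neq\emptyset}J_e\sigma_e\Big),
\end{equation}
where $\mathcal Z(J)$ is the partition function. At $T=0$ we take the limit $T\downarrow0$, which is the uniform measure on ground states. We denote averages under $\mu_J$ by $\langle\cdot\rangle$, and we call the model \emph{ferromagnetic} if the magnetization
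$$
m_N(b,T)=\E\langle\sigma_o\rangle
$$
stays bounded away from zero as $N\to\infty$.

How much frustration can the ferromagnet sustain? Mean-field theory answers in terms of the two parameters
\begin{equation}\label{eq-parameters}
\theta=b\sqrt{2d}\qquad\text{and}\qquad\lambda=\frac{2db}{T}\in(0,\infty],
\end{equation}
which compare the mean of the field acting on a spin with the quenched noise and with the thermal noise. In the Sherrington--Kirkpatrick model the ferromagnetic region is $\{\theta>1,\lambda>1\}$; see \cite{SK75,Tou80} for the prediction and \cite{Chen14,Pei26} for proofs. One therefore expects that on $\Z^d$ the critical concentration at $T=0$ approaches $1/2$ at rate $d^{-1/2}$. Numerically it is about $0.103$ for $d=2$ \cite{AH04} and $0.28$ for $d=4$ \cite{Har01}.

One direction is understood. Nishimori's gauge identity \cite{Nis81} and the information percolation bound \cite{AB20,PW20} rule out ferromagnetism when $\theta\leq1$. In the other direction, ferromagnetic order for small $p$ and $T$ goes back to \cite{ARS81,HM82}; see also \cite{CCF85}. On the Nishimori line $\tanh(1/T)=b$ the Gibbs measure is a Bayesian posterior, and order can be proved by exhibiting an estimator \cite{AMMSS18}, but this gives no information at other temperatures. There the available tool is the Peierls argument. The number of contours with $n$ edges around the origin is at most $\exp(Cn\log d/d)$ by \cite{LM98}, so this argument gives order when
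\begin{equation}\label{eq-classical}
\theta\geq C\sqrt{\log d}\quad\text{and}\quad\lambda\geq C\log d .
\end{equation}
We know of no better bound away from the Nishimori line. Since the estimate of \cite{LM98} has the right order (see also \cite{BB07}), the logarithms cannot be removed by counting more carefully. For the pure model $b=1$ the mean-field limit is known \cite{BKLS89}, but correlation inequalities and reflection positivity, which are available there, are lost once $b<1$.

Our first result removes both logarithms from \eqref{eq-classical}.

\begin{theorem}\label{thm-threshold}
There is an absolute constant $d_0$ such that for all $d\geq d_0$ and $N\geq1$,
$$
m_N(b,T)\geq0.99\qquad\text{whenever }\theta\geq30\text{ and }\lambda\geq500 .
$$
Conversely, for every $d\geq2$ we have $\lim_{N\to\infty}m_N(b,T)=0$ whenever $\theta\leq1$ or $\lambda\leq1/4$.
\end{theorem}

Thus at zero temperature the transition takes place in the window $1\leq(1-2p)\sqrt{2d}\leq30$. The first assertion is the main one, and the converse is included to show that it is optimal up to the constants.

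The method also gives the sharp exponent for the density of minus spins in the ground state. Below, $Z$ is a standard Gaussian variable.

\begin{theorem}\label{thm-exponent}
For every $\eta>0$ there is $\theta_0$ such that for each fixed $\theta\geq\theta_0$, with $b=\theta/\sqrt{2d}$, as $d\to\infty$ and uniformly in $N$,
$$
\P(Z>\theta)-o(1)\leq\frac{1-m_N(b,0)}2\leq e^{-(1-\eta)\theta^2/2}+o(1).
$$
\end{theorem}

Finally, once $\theta$ is large we can identify the whole magnetization curve. Let $a(\lambda)$ be the largest solution of $a=\tanh(\lambda a)$, and let $a(\infty)=1$.

\begin{theorem}\label{thm-CW}
Let $b=b_d\in(0,1]$. Then
$$
\lim_{d\to\infty}\ \sup_{T\geq0}\ \limsup_{N\to\infty}\big|m_N(b_d,T)-a(2db_d/T)\big|=0
$$
if and only if $b_d\sqrt d\to\infty$.
\end{theorem}

In particular, for any fixed $p<1/2$ the model is ferromagnetic at all temperatures up to $(1-o(1))\,2d(1-2p)$.

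\begin{remark}
Two points are left open. We do not reach the predicted constant $1$ in place of $30$. Also, for $1/4<\lambda\leq1$, Theorem~\ref{thm-CW} shows only that the magnetization is small, and not that it vanishes.
\end{remark}

\section{Overview of the proof}

The logarithms in \eqref{eq-classical} come from thin contours, such as boundaries of trees of minus spins. For bounded $\theta$ and large $d$ these are really present, since the minus spins have a density that does not tend to zero. We therefore attach contours to a smoothed version of the configuration. For such contours we show in Section~\ref{sec-contours} that the entropy is $O(n/d)$, and that it is $o(n/d)$ apart from the labels of $O(n/d)$ ambiguous sites. Approximating cutsets in this way goes back to Sapozhenko \cite{Sap87}; see also \cite{GK04,PS23}. Our contours can contain large flat pieces, and we encode them differently. We write the indicator of the interior as the potential of a layer of dipoles, and keep a small sample of the dipoles. The tool is Maurey's empirical method \cite{Pis81}.

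\begin{lemma}\label{lem-Maurey}
Let $v_1,\dots,v_n$ be vectors of norm at most $R$ in a Hilbert space. For every $k\geq1$ there are indices $i_1,\dots,i_k$, not necessarily distinct, such that
$$
\Big\|\sum_{i=1}^nv_i-\frac nk\sum_{j=1}^kv_{i_j}\Big\|^2\leq\frac{n^2R^2}k .
$$
\end{lemma}
\begin{proof}
If the indices are independent and uniform, the left side has expectation at most $n^2R^2/k$.
\end{proof}

Smoothing has a price. Across a smoothed contour the spins disagree only on most of the edges. The remaining fraction is far larger than $b$, and the couplings on those edges could cancel the energy gained by flipping the interior. To avoid this we split the couplings into a ferromagnetic part and a symmetric part, and we apply a gauge transformation to the symmetric part along with the spin flip. The energy then changes only through the ferromagnetic part, while the partition function changes by an amount that is controlled by concentration. The idea of transforming spins and disorder together, and then bounding the resulting free energy difference, is due to Ding and Zhuang \cite{DZ24}, who used it for random fields. For bond disorder the difference has variance of the order of the boundary size, so no chaining is needed. This is carried out in Section~\ref{sec-low}.

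In Section~\ref{sec-CW} we treat bounded $\lambda$ and large $\theta$. In this regime the averaged law of the spins is a small Lipschitz perturbation of the pure Ising measure. We show that every such perturbation has the Curie--Weiss magnetization. On the ambiguous sites of a contour we use a mean-field approximation in the spirit of \cite{CD16,BM17}, and we compare free energy functionals as in Peierls estimates for Kac potentials \cite{CP96}.

Throughout, $\Delta=2d$, $\Lambda=\Lambda_N$, distances are $\ell_1$-distances, and
$$
Pf(x)=\frac1\Delta\sum_{y\sim x}f(y).
$$
We write $\partial A$ for the set of edges with exactly one endpoint in $A$. Whenever $n$ denotes a number of edges, we put $S=n/\Delta$. The symbol $o(1)$ refers to $d\to\infty$ and is uniform in $N$. The constants $C,c>0$ never depend on $d$, $N$ or $n$. We often use McDiarmid's inequality \cite{McD89}: a function of independent variables that changes by at most $c_i$ when the $i$-th variable is changed exceeds its mean by $u$ with probability at most $\exp(-2u^2/\sum c_i^2)$.

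\section{Contours in high dimensions}\label{sec-contours}

A \emph{labelling} is a map $\ell:\Z^d\to\{-1,0,1\}$ that equals $1$ outside $\Lambda$. An edge $xy$ is \emph{irregular} if $\ell_x\ell_y\neq1$, and a site is \emph{marked} if it lies on an irregular edge. A \emph{contour} $\Gamma$ is a connected component of the set of marked sites. The \emph{edges of $\Gamma$} are the irregular edges with endpoints in $\Gamma$, and $\bar\Gamma$ is the set of sites within distance $1$ of $\Gamma$. We say that $\Gamma$ \emph{surrounds} a site if it meets every path from that site to infinity.

\subsection{Isolating a contour}

\begin{lemma}\label{lem-outer}
If $\ell_o\neq1$, then there are a contour $\Gamma$ surrounding $o$ and a labelling $\ell^\Gamma$ such that $\ell^\Gamma=\ell$ on $\bar\Gamma$ and the irregular edges of $\ell^\Gamma$ are exactly the edges of $\Gamma$.
\end{lemma}
\begin{proof}
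The irregular edges of a plaquette all belong to one contour, and the gradient of $\ell$ vanishes on the other edges. So for each contour $\Gamma$, the restriction of this gradient to the edges of $\Gamma$ sums to zero around every plaquette. It is therefore the gradient of an integer-valued function $\ell^\Gamma$. The set $\Lambda^c$ is connected and contains no irregular edge, so we may take $\ell^\Gamma=1$ there. Then
\begin{equation}\label{eq-sum-contours}
\ell-1=\sum_\Gamma(\ell^\Gamma-1).
\end{equation}
Note that $\Gamma$ surrounds every site at which $\ell^\Gamma\neq1$. Hence some contour surrounds $o$. Among these, choose one, $\Gamma$, that contains a site with the largest first coordinate.

For any other contour $\Gamma'$, the function $\ell^{\Gamma'}$ is constant on $\bar\Gamma$. If the constant were not $1$, then $\Gamma'$ would surround every site of $\Gamma$. It would then surround $o$ and reach a larger first coordinate, which is impossible. By \eqref{eq-sum-contours}, $\ell^\Gamma=\ell$ on $\bar\Gamma$. Finally, $\ell^\Gamma$ is constant on each component of $\Gamma^c$. Each such component contains a neighbor of $\Gamma$, which is unmarked, so the constant is $\pm1$.
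\end{proof}

\subsection{Approximating a contour}

Fix $\rho\in(0,1/2)$ and $c_0>0$. We consider a random labelling $\ell$ and a random set $D\subset\Lambda$ of \emph{defects} with the following properties.
\begin{itemize}
\item[(A1)] If $x\notin D$, $\omega\in\{-1,1\}$, and at least $(1-\rho)\Delta$ neighbors of $x$ have label $\omega$, then $\ell_x=\omega$.
\item[(A2)] Any $k$ given sites of the same parity at pairwise distances greater than $2$ all lie in $D$ with probability at most $4e^{-c_0\Delta k}$.
\end{itemize}
A site outside $\Lambda$ has at most one neighbor in $\Lambda$, so (A1) is automatic there.

\begin{proposition}\label{prop-container}
For $d$ large in terms of $\rho$ and $c_0$, there are deterministic families $\mathcal X_n$ of labellings, $n\geq d^4$, with the following properties.
\begin{itemize}
\item[(i)] $\log|\mathcal X_n|\leq Sd^{-1/4}$. Each $\chi\in\mathcal X_n$ has at most $2.1S/\rho$ zeros, and at most $n$ edges $xy$ with $\chi_x\chi_y=-1$.
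\item[(ii)] If $(\ell,D)$ satisfies (A1) and (A2), then with probability $1-o(1)$ either $\ell_o=1$ or the following holds. The contour $\Gamma$ of Lemma~\ref{lem-outer} has $n\geq d^4$ edges, $|D\cap\Gamma|\leq S/d$, and there is $\chi\in\mathcal X_n$ such that $U=\{\chi=0\}$ is contained in $\Gamma$ and $\chi=\ell^\Gamma$ outside $U$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a net.} Let $X$ be a maximal subset of $\Gamma$ with pairwise distances greater than $12$, and put $K=|X|$. Let $B$ be the set of sites within distance $13$ of $X$, so that $\bar\Gamma\subset B$ and $|B|\leq K(\Delta+1)^{13}$. The set $X$ is connected by steps of length at most $25$, and $\Gamma$ has diameter at most $25K$. Since $\Gamma$ meets both halves of the first coordinate axis, $X$ has a point within distance $37K$ of $o$. Traversing a spanning tree, we see that $X$ is contained in the range of a walk of at most $100K$ steps from $o$. Call such sets \emph{admissible}. There are at most $e^{CK\log d}$ admissible sets of size $K$.

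Let $\mathcal S$ be the event that for every $K$ and every admissible $X$ of size $K$, the corresponding set $B$ does not contain $\lceil K/2\rceil$ defects at pairwise distances greater than $2$. There are at most $e^{CK\log d}$ choices for these sites, and at least $K/4$ of them have the same parity. By (A2), the probability that $\mathcal S$ fails is at most
$$
\sum_{K\geq1}4e^{CK\log d-c_0\Delta K/4}=o(1).
$$
From now on we assume $\mathcal S$. Then $|D\cap B|\leq K(\Delta+1)^2$, and at least $K/2$ points of $X$ have no defect within distance $5$.

\emph{Step 2: contours are thick.} We claim that a marked site $x$ with no defect among its neighbors has at least $\rho\Delta$ marked neighbors. This is clear if $\ell_x=0$. Otherwise let $\omega=\ell_x$ and choose $y\sim x$ with $\ell_y\neq\omega$. By (A1) at $y$, there are more than $\rho\Delta$ unit vectors $z$ with $\ell_{y+z}\neq\omega$. For each of them $x+z$ is marked, since it is adjacent to both $x$ and $y+z$.

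Start from a point of $X$ with no defect within distance $5$, and take five steps to marked neighbors, each along a new coordinate axis. This reaches at least $(\rho\Delta-8)^5/5!$ distinct sites of $\Gamma$. Different points of $X$ give disjoint sets of sites, so $2n\geq|\Gamma|\geq cKd^5$. For large $d$ it follows that
\begin{equation}\label{eq-net-small}
n\geq d^4,\qquad K\leq Sd^{-3},\qquad|D\cap\Gamma|\leq CSd^{-2}\leq S/d .
\end{equation}

\emph{Step 3: sampling dipoles.} Let $G$ be the Green function of $\Delta(I-P)$ on $\Z^d$. Orient the edges arbitrarily, and for $e=(x,y)$ put $\nabla f(e)=f(y)-f(x)$ and $\varphi_e=G(\cdot,y)-G(\cdot,x)$. Every finitely supported $f$ satisfies $f=\sum_e\nabla f(e)\varphi_e$. Let $\hat p(\xi)=d^{-1}\sum_j\cos\xi_j$. By Parseval's identity and the symmetry between the coordinates,
$$
\|P\varphi_e\|_2^2=\frac2{\Delta^2}\int\frac{\hat p^2}{1-\hat p}\leq\frac2{\Delta^2}\Big(\int\hat p^4\Big)^{1/2}\Big(\int(1-\hat p)^{-2}\Big)^{1/2}\leq Cd^{-3},
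$$
where the integrals are averages over $[-\pi,\pi]^d$. Here $\int\hat p^4\leq3\Delta^{-2}$ by counting closed walks of length four. By Jensen's inequality, for $d\geq5$ the last integral is at most its value in dimension five, which is finite.

For $\omega=\pm1$ let $f_\omega=\one\{\ell^\Gamma=\omega\}$. Its gradient takes values in $\{-1,0,1\}$ and is supported on the $n$ edges of $\Gamma$. Apply Lemma~\ref{lem-Maurey} with $k=\lceil nd^{-3/2}\rceil$ to the dipole expansions of $P(f_+-1)$ and $Pf_-$. We obtain functions $L_\pm$, each determined by a multiset of $k$ edges in $B$ carrying values in $\{-1,0,1\}$, such that
\begin{equation}\label{eq-L-approx}
\|L_\omega-Pf_\omega\|_2^2\leq CSd^{-1/2}.
\end{equation}

\emph{Step 4: decoding.} Call $x\in B$ \emph{reliable} if $x\notin D\cap\Gamma$ and $|L_\omega(x)-Pf_\omega(x)|\leq0.02\rho$ for both $\omega$. By \eqref{eq-net-small} and \eqref{eq-L-approx}, at most $CSd^{-1/2}$ sites of $B$ are not reliable. At a reliable site put $\chi_x=\omega$ if $L_\omega(x)>1-0.98\rho$, and $\chi_x=0$ if there is no such $\omega$. At all other sites of $\Z^d$ put $\chi=\ell^\Gamma$.

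Suppose that $x$ is reliable and $\chi_x=\omega\neq0$. Then $Pf_\omega(x)>1-\rho$, which forces $\ell^\Gamma_x=\omega$. For $x\in\Gamma$ this is (A1), and for $x\notin\Gamma$ it holds because all neighbors of $x$ have the same label as $x$ in $\ell^\Gamma$. Hence $\chi=\ell^\Gamma$ outside $U=\{\chi=0\}$, and in particular at most $n$ edges have $\chi_x\chi_y=-1$. If $\chi_x=0$, then either $\ell^\Gamma_x=0$ or $Pf_\omega(x)\leq1-0.96\rho$ for both $\omega$. In both cases $x$ lies on at least $0.96\rho\Delta$ edges of $\Gamma$. Therefore $U\subset\Gamma\cap\Lambda$ and $|U|\leq2n/(0.96\rho\Delta)\leq2.1S/\rho$.

Let $\mathcal X_n$ consist of all $\chi$ produced in this way from some pair $(\ell,D)$ that satisfies (A1) and $\mathcal S$ and whose contour has $n$ edges. The restriction of $\chi$ to $B$ is determined by $X$, the two multisets, and the unreliable sites with their labels. It determines $\chi$ everywhere, because $\chi$ is constant on each component of $B^c$ and agrees there with its values at the adjacent sites of $B$. Apart from $X$, we are choosing multisets of size at most $CSd^{-1/2}$ from sets of size at most $Sd^C$. Together with \eqref{eq-net-small}, this gives $\log|\mathcal X_n|\leq CSd^{-1/2}\log d\leq Sd^{-1/4}$.
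\end{proof}

\section{Ferromagnetic order at low temperatures}\label{sec-low}

Let $\Q$ be the joint law of $(J,\sigma)$, where $J$ has law $\P$ and, given $J$, the configuration $\sigma$ has law $\mu_J$. Then $m_N(b,T)=1-2\Q(\sigma_o=-1)$.

\subsection{Tail bound for a fixed cut}

\begin{lemma}\label{lem-cut}
Let $v,s,\tau>0$ be such that $q=1-4v-s-\tau>0$, and let $0<r\leq\min\{q^2\theta^2/2,\,2\tau\lambda\}$. If $d$ is large in terms of $s$ and $r$, then for every $A\subset\Lambda$,
\begin{equation}\label{eq-cut}
\Q\big(\sigma_e=1\text{ for at most }v|\partial A|\text{ edges }e\in\partial A\big)\leq4e^{-r|\partial A|/\Delta}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $T>0$, since the case $T=0$ follows by taking the limit. Put $n=|\partial A|$. Let $f_e$ be independent Bernoulli variables with mean $b$, and let $g_e$ be independent uniform signs. We realize the couplings as $J_e=1$ if $f_e=1$ and $J_e=g_e$ if $f_e=0$, and we sample $\sigma$ from $\mu_J$. Let $J'$ be the couplings obtained by reversing $g_e$ for all $e\in\partial A$, and let $\sigma'$ be obtained by reversing $\sigma$ on $A$. Define
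$$
V=\sum_{e\in\partial A}f_e\sigma_e\qquad\text{and}\qquad\Phi_A=T\log\mathcal Z(J')-T\log\mathcal Z(J).
$$
We have $J'_e\sigma'_e=J_e\sigma_e$ unless $e\in\partial A$ and $f_e=1$. Hence
$$
\mu_J(\sigma)=e^{(2V+\Phi_A)/T}\mu_{J'}(\sigma').
$$
Summing over $\sigma$ for fixed $f$ and $g$, we get
\begin{equation}\label{eq-thermal}
\Q(2V+\Phi_A\leq-2\tau bn)\leq e^{-2\tau bn/T}=e^{-2\tau\lambda S}.
\end{equation}

Given $f$ and the signs outside $\partial A$, the variable $\Phi_A$ is an odd function of $(g_e)_{e\in\partial A}$, so it has mean zero. Changing one $g_e$ changes it by at most $4$. By McDiarmid's inequality,
\begin{equation}\label{eq-quenched}
\Q(\Phi_A\geq2qbn)\leq e^{-q^2b^2n/2}=e^{-q^2\theta^2S/2}.
\end{equation}

It remains to bound $V$ on the event in \eqref{eq-cut}. Write
$$
V=2\sum_{e\in\partial A:\,\sigma_e=1}f_e-\sum_{e\in\partial A}f_e .
$$
The second sum is binomial with mean $bn$. As for the first, $\sigma$ depends on $(f,g)$ only through $J$. So given $(J,\sigma)$, the variables $f_e$ are independent with means at most $2b/(1+b)\leq2b$, and on our event the first sum has conditional mean at most $2vbn$. By Chernoff's bounds, outside a set of probability $2e^{-cs^2bn}$ our event implies
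$$
V\leq2(2v+s/4)bn-(1-s/2)bn=-(q+\tau)bn .
$$
Since $\theta^2\geq2r$, we have $bn\geq\sqrt{2r\Delta}\,S$, so $cs^2bn\geq rS$ for large $d$. If $V\leq-(q+\tau)bn$, then one of the events in \eqref{eq-thermal} and \eqref{eq-quenched} occurs. This proves the lemma.
\end{proof}

\begin{remark}
For Gaussian couplings $J_e=b+g_e$ the same proof applies with $V=b\sum_{e\in\partial A}\sigma_e$, and with Gaussian concentration in place of McDiarmid's inequality. Since \eqref{eq-cut} is the only input below, the first assertion of Theorem~\ref{thm-threshold} holds for these couplings too.
\end{remark}

\subsection{A Peierls criterion on the mean-field scale}

\begin{proposition}\label{prop-peierls}
Fix $v\in(0,1/8]$ and $r\geq10/v$. If a random $\sigma\in\Omega_N$ satisfies \eqref{eq-cut} for every $A\subset\Lambda$, then
$$
\Q(\sigma_o=-1)\leq4e^{-r}+o(1).
$$
\end{proposition}
\begin{proof}
Call $x\in\Lambda$ \emph{unstable} if at most $v\Delta$ of its neighbors have the same spin as $x$, and let $I_x$ be the indicator of this event. Sites outside $\Lambda$ are stable. If $Y\subset\Lambda$ lies in one parity class, then $|\partial Y|=\Delta|Y|$, and \eqref{eq-cut} gives
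\begin{equation}\label{eq-unstable}
\Q(\text{every site of $Y$ is unstable})\leq4e^{-r|Y|}.
\end{equation}
Let $\ell$ be obtained from $\sigma$ by reversing all unstable spins. Let $D$ be the set of $x\in\Lambda$ with more than $v\Delta/2$ unstable neighbors. By \eqref{eq-unstable}, it suffices to prove that $\Q(\ell_o=-1)=o(1)$.

Let $x\notin D$. If $x$ is stable, more than $v\Delta/2$ of its neighbors have the label $\ell_x$. If $x$ is unstable, all but at most $3v\Delta/2$ of them do. So (A1) holds with $\rho=v/2$. For (A2), note that the $k$ sites have disjoint neighborhoods, all in one parity class. We will use that $v\log(2e/v)\leq1/2$ for $v\leq1/8$. With $j=\lfloor v\Delta/2\rfloor+1$, \eqref{eq-unstable} bounds the probability in (A2) by
$$
4\binom\Delta j^ke^{-rjk}\leq4\Big(\frac{2e}v\,e^{-r}\Big)^{jk}\leq4e^{-\Delta k}.
$$

We can thus apply Proposition~\ref{prop-container}. Let $\mathcal A_n$ be the family of sets $A\subset\Lambda$ with $|\partial A|=n$ that agree with $\{\chi=-1\}$ outside $\{\chi=0\}$ for some $\chi\in\mathcal X_n$. For large $d$,
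\begin{equation}\label{eq-count}
|\mathcal A_n|\leq e^{Sd^{-1/4}}\,2^{4.2S/v}\leq e^{3S/v}.
\end{equation}
Up to an event of probability $o(1)$, if $\ell_o=-1$ then $A=\{\ell^\Gamma=-1\}$ belongs to $\mathcal A_n$ for some $n\geq d^4$. Moreover $\partial A$ is the set of edges of $\Gamma$, and at most $n/d$ of these edges touch a defect.

The labels disagree across every edge of $\partial A$, so each such edge with $\sigma_e=1$ has an unstable endpoint. Let $w_x$ be the number of edges of $\partial A$ at $x$. An unstable site $x\notin D$ has $w_x\leq3v\Delta/2$. Consequently one of the following holds:
\begin{itemize}
\item[(a)] $\sigma_e=1$ for at most $vn$ edges $e\in\partial A$;
\item[(b)] for one of the two parity classes, $\sum_xw_xI_x\geq(v-1/d)n/2$, where the sum is over the sites $x\in\Lambda$ of that class with $w_x\leq3v\Delta/2$.
\end{itemize}

We now bound the probabilities of these events for a fixed $A\in\mathcal A_n$. By \eqref{eq-cut}, (a) has probability at most $4e^{-10S/v}$. For (b), fix the parity class and put $u_x=2w_x/(3v\Delta)\in[0,1]$. Then $\sum_xu_x\leq2S/(3v)$, and the event becomes $\sum_xu_xI_x\geq(1-\frac1{vd})S/3$. Take $\gamma=10/v-\log(2/v)$, so that $e^{\gamma-r}\leq v/2$. We use $e^{\gamma u_xI_x}\leq1+e^\gamma u_xI_x$, expand the product and apply \eqref{eq-unstable}. This gives
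$$
\int e^{\gamma\sum_xu_xI_x}\,d\Q\leq4\prod_x\big(1+e^{\gamma-r}u_x\big)\leq4e^{S/3}.
$$
Since $(\gamma-1)/3\geq9.5/(3v)$, Markov's inequality bounds the probability of (b) by $8e^{-3.1S/v}$ for large $d$. Together with \eqref{eq-count}, we obtain
$$
\Q(\ell_o=-1)\leq o(1)+\sum_{n\geq d^4}12\,e^{-0.1n/(v\Delta)}=o(1).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm-threshold}}

Suppose that $\theta\geq30$ and $\lambda\geq500$. Take $v=1/12$, $s=0.02$, $\tau=0.12$ and $r=120=10/v$. Then $q>0.526$, so $q^2\theta^2/2\geq r$, and also $2\tau\lambda\geq r$. Lemma~\ref{lem-cut} and Proposition~\ref{prop-peierls} give $m_N(b,T)\geq1-8e^{-120}-o(1)$, uniformly in $b$, $T$ and $N$. This proves the first assertion.

Suppose next that $\theta\leq1$. Let $\langle\cdot\rangle_*$ be the Gibbs average at the temperature $T_*$ with $\tanh(1/T_*)=b$. Nishimori's identity \cite{Nis81} states that $\E\langle\sigma_o\rangle=\E[\langle\sigma_o\rangle\langle\sigma_o\rangle_*]$. The information percolation bound \cite{AB20,PW20} states that $\E\langle\sigma_o\rangle_*^2$ is at most the probability that $o$ is connected to $\Lambda^c$ in bond percolation with parameter $b^2$. Counting self-avoiding paths and using $b^2\leq1/\Delta$, we get $m_N(b,T)^2\leq(1-1/\Delta)^N$.

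Finally, suppose that $\theta>1$ and $\lambda\leq1/4$. We use a cavity expansion; see \cite{FZ87} for related high temperature results. Put $\beta=1/T$ and $t=\tanh\beta$, so that $2bt\Delta\leq1/2$ and $\beta^2\Delta=\lambda^2/\theta^2\leq1/16$. For $W\subset\Lambda$, let $\langle\cdot\rangle_W$ refer to the model in which the sites of $\Lambda\setminus W$ and their edges are deleted. Write $\sigma_R=\prod_{x\in R}\sigma_x$. Let $\alpha_k$ be the maximum of $\E\langle\sigma_R\rangle_W^2$ over all $W$ and all $R\subset W$ of odd cardinality at distance greater than $k$ from $\Lambda^c$.

Let $1\leq k\leq N$, take such $W$ and $R$, and pick $x\in R$. Put $H=\beta\sum_{y\sim x,\,y\in W}J_{xy}\sigma_y$. Summing over $\sigma_x$ gives
$$
\langle\sigma_R\rangle_W=\frac{\langle\sigma_{R\setminus x}\sinh H\rangle_{W\setminus x}}{\langle\cosh H\rangle_{W\setminus x}},\qquad\sinh H=(\cosh\beta)^{\deg_W(x)}\sum_{|A|\text{ odd}}t^{|A|}\prod_{y\in A}J_{xy}\sigma_y,
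$$
where $A$ runs over sets of neighbors of $x$ in $W$. The denominator is at least $1$. Each symmetric difference $(R\setminus x)\oplus A$ has odd cardinality and lies at distance greater than $k-1$ from $\Lambda^c$. We square, average over the couplings at $x$, and apply the Cauchy--Schwarz inequality to the remaining expectation. This yields
\begin{align*}
\alpha_k&\leq(\cosh\beta)^{2\Delta}\sum_{|A|,|A'|\text{ odd}}t^{|A|+|A'|}b^{|A\oplus A'|}\,\alpha_{k-1}\\
&\leq e^{\beta^2\Delta}\big((1+2bt+t^2)^\Delta-1\big)\alpha_{k-1}\leq e^{1/16}(e^{9/16}-1)\alpha_{k-1}\leq0.81\,\alpha_{k-1}.
\end{align*}
Hence $m_N(b,T)^2\leq\alpha_N\leq0.81^N$, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-exponent}}

At $T=0$ we have $\lambda=\infty$. Choose $v\leq1/8$, $s$ and $\tau$ so small that $q^2>1-\eta$, and take $r=q^2\theta^2/2$. For large $\theta$ we have $r\geq10/v$ and $4e^{-r}\leq e^{-(1-\eta)\theta^2/2}$. The upper bound follows from Lemma~\ref{lem-cut} and Proposition~\ref{prop-peierls}.

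For the lower bound, let $J^o$ be obtained from $J$ by reversing the couplings at $o$. Then $\mu_{J^o}(\sigma_o=-1)=1-\mu_J(\sigma_o=-1)$. Therefore, for all $b$ and $T$,
\begin{equation}\label{eq-lower}
\Q(\sigma_o=-1)\geq\frac12\sum_J\min\{\P(J),\P(J^o)\}\geq\P\Big(\sum_{y\sim o}J_{oy}<0\Big),
\end{equation}
where $J$ runs over the couplings on the edges meeting $\Lambda$. By the central limit theorem, the right side tends to $\P(Z>\theta)$.\qed

\section{Convergence to the Curie--Weiss curve}\label{sec-CW}

Say that a probability measure $\nu$ on $\Omega_N$ is a \emph{$\kappa$-perturbation at $\lambda$} if
\begin{equation}\label{eq-perturbation}
\nu(\sigma)\propto\exp\Big(\frac\lambda\Delta\sum_{e\cap\Lambda\neq\emptyset}\sigma_e+\Psi(\sigma)\Big),\qquad|\Psi(\sigma)-\Psi(\sigma')|\leq\frac\kappa\Delta\,\#\{e:\sigma_e\neq\sigma'_e\}.
\end{equation}
We write $\nu(\sigma_o)$ for the mean of $\sigma_o$ under $\nu$.

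\subsection{Proof of Theorem~\ref{thm-CW}}

\begin{lemma}\label{lem-averaged}
If $T\geq1$, then the law of $\sigma$ under $\Q$ is a $(4\lambda^2/\theta^2)$-perturbation at $\lambda$.
\end{lemma}
\begin{proof}
Put $\beta=1/T$ and $t=\tanh\beta$. For an arbitrary assignment $\zeta$ of signs to the edges meeting $\Lambda$, let
$$
\mathcal F(\zeta)=\E\Big[\mathcal Z(J)^{-1}\exp\Big(\beta\sum_eJ_e\zeta_e\Big)\Big],
$$
so that $\Q(\sigma)=\mathcal F((\sigma_e)_e)$. Fix an edge $e$ and condition on the other couplings. Then $\mathcal Z(J)$ is proportional to $1+t\gamma J_e$ for some $\gamma\in[-1,1]$. Averaging over $J_e$,
$$
\E\,\frac{1+t\zeta_eJ_e}{1+t\gamma J_e}=\frac{1-tb\gamma}{1-t^2\gamma^2}\,(1+ty\zeta_e),\qquad y=\frac{b-t\gamma}{1-tb\gamma}.
$$
We have $y=\tanh(\artanh b-\artanh(t\gamma))$, so $|y|\leq1$ and $|y-b|\leq\beta$. Also $|\artanh(ty)-\beta y|\leq\beta-t\leq\beta^3/3$. Thus $\log\frac{1+ty}{1-ty}$ is within $4\beta^2$ of $2\beta b$. This holds for all values of the other couplings. Hence changing $\zeta_e$ from $-1$ to $1$ changes $\log\mathcal F$ by $2\beta b$, up to an error of at most $4\beta^2$. Since $\beta b=\lambda/\Delta$ and $\beta^2\Delta=\lambda^2/\theta^2$, the lemma follows.
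\end{proof}

\begin{proposition}\label{prop-robust}
For every $\lambda\in[0,\infty)$ and $\eta\in(0,1)$ there is $\kappa>0$ such that for all large $d$ and $N$, every $\kappa$-perturbation $\nu$ at $\lambda$ satisfies $|\nu(\sigma_o)-a(\lambda)|\leq\eta$.
\end{proposition}

Let us deduce Theorem~\ref{thm-CW}. If $\theta_d=b_d\sqrt{2d}$ is bounded along a subsequence, then \eqref{eq-lower} keeps $m_N(b_d,0)$ away from $a(\infty)=1$ along it.

Suppose now that $\theta_d\to\infty$, and let $T_d\geq0$ be arbitrary. Passing to a subsequence, we may assume that $\lambda_d=2db_d/T_d$ converges to some $\lambda\in[0,\infty]$. If $\lambda=\infty$, then Lemma~\ref{lem-cut} and Proposition~\ref{prop-peierls} apply with $v=1/12$ and any fixed $r\geq120$, so the magnetization tends to $1$. If $\lambda<\infty$, then $T_d\to\infty$. By Lemma~\ref{lem-averaged}, the law of $\sigma$ is a $\kappa_d$-perturbation at $\lambda$ with $\kappa_d=4\lambda_d^2/\theta_d^2+2|\lambda_d-\lambda|\to0$, and Proposition~\ref{prop-robust} applies. Since $a$ is continuous on $[0,\infty]$, the theorem follows.\qed

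\subsection{Defects and the upper bound}

The rest of the paper proves Proposition~\ref{prop-robust}. Write $a=a(\lambda)$. Let $\epsilon>0$ be a small constant, to be chosen in terms of $\lambda$ and $\eta$, and put $\kappa=\epsilon/2$. Define
$$
M=P\sigma,\qquad t_x=\tanh(\lambda M_x)\ \text{ for }x\in\Lambda,\qquad t_x=1\ \text{ for }x\notin\Lambda .
$$
By \eqref{eq-perturbation}, the conditional mean of $\sigma_x$ given all other spins is within $\kappa$ of $t_x$.

Reveal the spins of one parity class, and then the spins $\sigma_y$ of the other class one at a time. The numbers $t_y$ are known after the first stage, and each $\sigma_y$ has conditional mean within $\kappa$ of $t_y$ when it is revealed. Suppose that the coefficients $c_y$ are determined by the first stage, and that $|c_y|\leq\bar c_y$ with $\bar c$ deterministic and finitely supported. Azuma's inequality then gives, for $z>0$,
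\begin{equation}\label{eq-Azuma}
\nu\Big(\sum_yc_y(\sigma_y-t_y)\geq\kappa\sum_y\bar c_y+z\Big)\leq\exp\Big(-\frac{z^2}{2\sum_y\bar c_y^2}\Big).
\end{equation}

Define the defects by
$$
D=\{x\in\Lambda:|M_x-Pt(x)|>\epsilon\}.
$$
Take $k$ sites as in (A2), choose the signs of their deviations, and apply \eqref{eq-Azuma} with $c_y=\pm1/\Delta$ on their $k\Delta$ neighbors. The probability that all $k$ sites are defects is at most $2^ke^{-k\epsilon^2\Delta/8}$. So (A2) holds with $c_0=\epsilon^2/16$ for large $d$.

Let $u_0=1$ and $u_{j+1}=\tanh(\lambda u_j)+\epsilon$. The iterates of $\tanh(\lambda\,\cdot)$ started from $1$ converge to $a$. We can therefore fix $j$ so that $\tanh(\lambda u_j)\leq a+\eta/2$ for all small $\epsilon$. If $N>j$ and there is no defect within distance $j$ of $o$, then $|M_o|\leq u_j$ by induction. This event has probability $1-o(1)$, so
$$
|\nu(\sigma_o)|\leq a+\eta/2+\kappa+o(1)\leq a+\eta .
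$$
This proves the upper bound. It also proves the whole proposition when $\lambda\leq1$, since then $a=0$.

\subsection{The lower bound}

Let $\lambda>1$. Fix $u\in(0,a)$ with $u\geq a-\eta/2$, and put
$$
m_0=\tanh(\lambda u)\in(u,a),\qquad\rho=(m_0-u)/4 .
$$
From now on $C$ and $c$ depend only on $\lambda$ and $u$, and not on $\epsilon$. For $x\in\Lambda$ let $\ell_x$ be the sign of $M_x$ if $|M_x|\geq u$, and let $\ell_x=0$ otherwise. Outside $\Lambda$ let $\ell=1$. Then $\ell_yt_y\geq m_0$ whenever $\ell_y\neq0$. Suppose that $x\in\Lambda\setminus D$ has at least $(1-\rho)\Delta$ neighbors with label $\omega$. Then $\omega M_x\geq m_0-2\rho-\epsilon\geq u$, provided that $\epsilon\leq\rho$. So (A1) holds.

It suffices to show that $\nu(\ell_o\neq1)=o(1)$, since then $\nu(\sigma_o)\geq m_0-\kappa-o(1)\geq a-\eta$.

For $\chi\in\mathcal X_n$ let $U=\{\chi=0\}$ and $Y_\omega=\{\chi=\omega\}$, and let $F$ be the set of edges between $Y_+$ and $Y_-$. Recall that $|U|\leq CS$ and $|F|\leq n$. On $U$ define
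$$
p_\omega=P\one_{Y_\omega},\qquad w_\omega=\omega P(\sigma\one_{Y_\omega}).
$$
Let $E_\chi$ be the event that the following three conditions hold:
\begin{itemize}
\item[(E1)] $\sum_{x\in U}(m_0p_\omega(x)-w_\omega(x))_+\leq\epsilon|U|+\epsilon S$ for $\omega=\pm1$;
\item[(E2)] $\sum_{e\in F}\sigma_e\leq-m_0^2|F|+(2\lambda+3)\epsilon n$;
\item[(E3)] at least $n-|F|$ of the edges meeting $U$ are irregular for the labelling that equals $\ell$ on $U$ and $\chi$ outside $U$.
\end{itemize}

\begin{lemma}\label{lem-typical}
With $\nu$-probability $1-o(1)$, either $\ell_o=1$ or $E_\chi$ occurs for some $n\geq d^4$ and $\chi\in\mathcal X_n$.
\end{lemma}
\begin{proof}
We check (E1)--(E3) for the labelling $\chi$ provided by Proposition~\ref{prop-container}. For each fixed $\chi$ we will discard events of probability $Ce^{-c\epsilon^2S}$. Since $\log|\mathcal X_n|\leq Sd^{-1/4}$, their total probability over all $n\geq d^4$ and $\chi\in\mathcal X_n$ is $o(1)$.

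The labelling in (E3) is $\ell^\Gamma$. It has $n$ irregular edges, and those that do not meet $U$ are the edges of $F$. So (E3) holds.

For (E1), fix $\omega$, and let $U'$ be the part of $U$ in one parity class. Consider the event that $\omega t_y\geq m_0$ for all $y\in Y_\omega$ adjacent to $U'$. It is determined by the spins of that class. It holds for our $\chi$, because these $y$ lie in $\bar\Gamma$ and so have $\ell_y=\omega$. On this event, conditionally on the spins of that class, the variables $\omega\sigma_y$ stochastically dominate independent signs with mean $m_0-\kappa$. The sum $\sum_{x\in U'}(m_0p_\omega(x)-w_\omega(x))_+$ is decreasing in these variables. For independent signs its mean is at most $(\kappa+\Delta^{-1/2})|U'|\leq\epsilon|U'|$. Changing the sign at $y$ changes it by at most $2P\one_U(y)$, and $\sum_y(2P\one_U(y))^2\leq4|U|$. By McDiarmid's inequality, it exceeds $\epsilon|U'|+\epsilon S/2$ with probability at most $e^{-c\epsilon^2S}$. Adding the two parity classes gives (E1).

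For (E2), write each edge of $F$ as $xy$ with $x$ even. Put $\tilde t_x=\tanh(\lambda Pt(x))$ for $x\in\Lambda$, and $\tilde t_x=1$ otherwise. Then $\tilde t_x$ is determined by the even spins, and
$$
\sigma_x\sigma_y-t_xt_y=(\sigma_x-t_x)\sigma_y+\tilde t_x(\sigma_y-t_y)+(t_x-\tilde t_x)(\sigma_y-t_y).
$$
Sum this over $F$. To each of the first two sums we apply \eqref{eq-Azuma}, with $\bar c$ the degree in $F$, so that $\sum\bar c\leq n$ and $\sum\bar c^2\leq\Delta n$. Each is at most $\epsilon n$, except with probability $e^{-\epsilon^2S/8}$. For our $\chi$, the endpoints of $F$ lie in $\Gamma$ and carry the labels prescribed by $\chi$. Hence $t_xt_y\leq-m_0^2$. Since $|t_x-\tilde t_x|\leq\lambda\epsilon$ for $x\notin D$, the third sum is at most $2\lambda\epsilon n+4\Delta|D\cap\Gamma|\leq(2\lambda+1)\epsilon n$. This gives (E2).
\end{proof}

\begin{lemma}\label{lem-energy}
If $\epsilon$ is small and $d$ is large, then $\nu(E_\chi)\leq e^{-cS}$ for all $n\geq d^4$ and $\chi\in\mathcal X_n$.
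\end{lemma}
\begin{proof}
Conditions (E1) and (E2) involve only the spins outside $U$. Fix these spins so that both conditions hold. We will compare the weight of $E_\chi$ with the total weight of the configurations in which the spins on $Y_-$ are reversed and the spins on $U$ are arbitrary.

The field exerted on $U$ is $h=w_+-w_-$ before the reversal and $h'=w_++w_-$ after it. Define $\hat h$ and $\hat h'$ in the same way, with $\hat w_\omega=\max\{w_\omega,m_0p_\omega\}$ in place of $w_\omega$. Write $\|\cdot\|$ for the norm of $\ell_1(U)$. By (E1),
\begin{equation}\label{eq-hat}
\|h-\hat h\|+\|h'-\hat h'\|\leq C\epsilon S .
\end{equation}
We extend functions on $U$ by zero, write $(\cdot,\cdot)$ for the inner product, and let $\sigma_U$ now denote the restriction of $\sigma$ to $U$. For $m\in[-1,1]^U$ put
$$
\mathcal H_h(m)=\lambda\big[\tfrac12(m,Pm)+(h,m)\big],\qquad\mathcal G_h(m)=\mathcal H_h(m)+\sum_{x\in U}\Ent(m_x),
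$$
where $\Ent(y)$ is the entropy of a sign with mean $y$. The edges meeting $U$ contribute $\mathcal H_h(\sigma_U)$ to the first term of the exponent in \eqref{eq-perturbation}.

\emph{Step 1: reduction to a mean-field functional.} Apply Lemma~\ref{lem-Maurey} with $k=\lceil Sd^{-1/2}\rceil$ to $P\sigma_U=\sum_{y\in U}\sigma_yP\delta_y$, where $\|P\delta_y\|_2^2=1/\Delta$. It gives a function $L$ with
$$
\|P\sigma_U-L\|\leq|U|^{3/2}(k\Delta)^{-1/2}\leq\epsilon S .
$$
There are at most $e^{Ck\log d}\leq e^{Sd^{-1/4}}$ possibilities for $L$. Partition the configurations $\sigma_U$ that satisfy (E3) according to $L$, and let $\mathcal C$ be a nonempty class. On $\mathcal C$ we have $\mathcal H_h(\sigma_U)\leq\lambda(\frac12L+h,\sigma_U)+\lambda\epsilon S/2$.

Let $m$ be the mean of the probability measure on $\mathcal C$ proportional to $\exp(\lambda(\frac12L+h,\sigma_U))$. By convexity, $\|Pm-L\|\leq\epsilon S$. The entropy of this measure is at most $\sum_x\Ent(m_x)$. Together with \eqref{eq-hat}, this gives
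\begin{equation}\label{eq-MF-upper}
\log\sum_{\sigma_U\in\mathcal C}e^{\mathcal H_h(\sigma_U)}\leq\mathcal G_{\hat h}(m)+C\epsilon S .
\end{equation}
Moreover $M=P\sigma_U+h$ on $U$, so for every $\sigma_U\in\mathcal C$,
\begin{equation}\label{eq-M-close}
\|M-(Pm+\hat h)\|\leq C\epsilon S .
\end{equation}
Put $m'_x=\max\{|m_x|,m_0\}$ for $x\in U$. The Gibbs variational principle, applied to the product measure with mean $m'$, gives
\begin{equation}\label{eq-MF-lower}
\log\sum_{\sigma_U\in\{-1,1\}^U}e^{\mathcal H_{h'}(\sigma_U)}\geq\mathcal G_{\hat h'}(m')-C\epsilon S .
\end{equation}

\emph{Step 2: the gain in the functional.} To an edge $e=xy$ with $x\in U$ we assign two values $\alpha_e$ and $\alpha_e^*$. We let $\alpha_e=m_x$. We let $\alpha_e^*=m_y$ if $y\in U$, and $\alpha^*_e=\omega\hat w_\omega(x)/p_\omega(x)$ if $y\in Y_\omega$. In the latter case $\omega\alpha^*_e\in[m_0,1]$. With $W(y)=-\Ent(y)-\lambda y^2/2$, we have
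$$
\mathcal G_{\hat h}(m)=-\sum_{x\in U}W(m_x)-\frac\lambda{2\Delta}\sum_{e\cap U\neq\emptyset}(\alpha_e-\alpha^*_e)^2+\frac\lambda{2\Delta}\sum_{e\in\partial U}(\alpha_e^*)^2 .
$$
We obtain $\mathcal G_{\hat h'}(m')$ from this expression by applying the map $y\mapsto\max\{|y|,m_0\}$ to all values. The last sum is unchanged. No term $W(m_x)$ increases, because $W$ is even and strictly decreasing on $[0,a]$. No term $(\alpha_e-\alpha^*_e)^2$ increases, and such a term drops by at least $4|\alpha_e\alpha^*_e|$ if the two values have opposite signs.

Put $m_1=m_0-\rho$. Call an edge meeting $U$ \emph{rough} unless its two values are both at least $m_1$ or both at most $-m_1$, and let $n_1$ be the number of rough edges. A rough edge either has an endpoint $x\in U$ with $|m_x|<m_1$, or carries values of opposite signs and of size at least $m_1$. Hence
\begin{equation}\label{eq-gain}
\mathcal G_{\hat h'}(m')-\mathcal G_{\hat h}(m)\geq\min\{W(m_1)-W(m_0),\,2\lambda m_1^2\}\,\frac{n_1}\Delta .
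\end{equation}

\emph{Step 3: there are many rough edges, or many edges in $F$.} Take any $\sigma_U\in\mathcal C$. Call $x\in U$ \emph{tame} if it lies on at most $\rho\Delta$ rough edges and $|M_x-(Pm+\hat h)(x)|\leq\rho$. By \eqref{eq-M-close}, at most $2n_1/(\rho\Delta)+C\epsilon S$ sites of $U$ are not tame.

Let $x$ be tame and let $\omega$ be the sign of $m_x$. The number $(Pm+\hat h)(x)$ is the average of the values at the far ends of the edges at $x$. So $\omega M_x\geq m_1-3\rho=u$, which means that $\ell_x=\omega$. It follows that an edge meeting $U$ that is irregular in the sense of (E3) is either rough or has an endpoint in $U$ that is not tame. Thus $n-|F|\leq(1+2/\rho)n_1+C\epsilon n$, and for small $\epsilon$,
\begin{equation}\label{eq-many}
|F|+(1+2/\rho)n_1\geq n/2 .
\end{equation}

\emph{Step 4: comparison.} Among the edges that do not meet $U$, the reversal on $Y_-$ affects only those of $F$. By (E2), it increases their contribution to the exponent by at least $2\lambda m_0^2|F|/\Delta-C\epsilon S$. Whatever the spins on $U$ are before and after, $\Psi$ changes by at most $\kappa(|F|/\Delta+|U|)\leq C\epsilon S$. We combine these two facts with \eqref{eq-MF-upper}, \eqref{eq-MF-lower}, \eqref{eq-gain} and \eqref{eq-many}, and sum over the classes $\mathcal C$. The weight of $E_\chi$ with the given spins outside $U$ is then at most
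$$
\exp\big(Sd^{-1/4}+C\epsilon S-cS\big)
$$
times the total weight of the configurations with the reversed spins outside $U$. The reversal is injective, and it preserves the boundary condition since $Y_-\subset\Lambda$. Summing over the spins outside $U$ and taking $\epsilon$ small proves the lemma.
\end{proof}

By Lemmas~\ref{lem-typical} and \ref{lem-energy},
$$
\nu(\ell_o\neq1)\leq o(1)+\sum_{n\geq d^4}\exp\Big((d^{-1/4}-c)\frac n\Delta\Big)=o(1).
$$
This completes the proof of Proposition~\ref{prop-robust}, and hence of Theorem~\ref{thm-CW}.\qed

\end{document}
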